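\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Me}{M_{\rm eff}}
\DeclareMathOperator{\tr}{tr}

\title{Exact and Stable Clockwork Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clockwork gravity builds an exponentially large Planck mass from a chain of $N$ interacting metrics. Wood, Saffin and Avgoustidis found numerically that one ten-site clockwork expands almost as general relativity (GR) would at this Planck mass. We settle the question analytically for every $N$ and for all of their potentials with identical links. A sum rule shows that the Friedmann equation has no term quadratic in the density, and we bound the full correction uniformly in $N$. Up to normalisation, exactly one potential gives no correction at all, and we solve it in closed form. We then reduce the action for cosmological perturbations of the whole chain. Every clockwork with positive squared graviton masses is free of ghost and gradient instabilities below an explicit density that does not depend on $N$. For the exact model on a long chain, we locate the onset of instability to within a factor $1+q^{-2}$, where $q$ is the gear ratio. We also show that the enhanced Planck mass cannot govern the expansion far above the density scale of the potential, and that the model originally studied is stable near its clockwork vacuum only if its sign is reversed.
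\end{abstract}

\tableofcontents

\section{Introduction}

One response to the hierarchy problem is to suppose that the Planck mass is not fundamental, and that gravity appears weak because the massless graviton overlaps very little with the fields that matter sees. The clockwork mechanism \cite{CI,KR,GM} generates such an overlap from a chain of fields, each link contributing a modest factor $q>1$. Niedermann, Padilla and Saffin \cite{NPS} realised it nonlinearly in ghost free multi-gravity \cite{HR,HiR}. A chain of $N$ metrics with a common scale $M$ then has the effective Planck mass
\begin{equation}
\Me^2=M^2\,\frac{q^{2N}-1}{q^2-1}\,.
\end{equation}

Such a theory must also reproduce standard cosmology. Wood, Saffin and Avgoustidis \cite{WSA} characterised the potentials that have a clockwork vacuum and derived their Friedmann equations. They integrated one model, with $N=10$ and $q=1.2$, and found an expansion very close to that of GR with Planck mass $\Me$. This leaves open how general the agreement is, how accurate it is, where it ends, and whether the solutions are stable.

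For two metrics much is known. Von Strauss et al.\ \cite{vS} showed that bigravity with no odd couplings has exactly the Friedmann equation of GR, and low density expansions for other couplings appear in \cite{Bab}. Perturbations must obey a generalised Higuchi bound \cite{FT}, and they typically suffer an early gradient instability \cite{CCP,Kon}. De Felice et al.\ \cite{DF} found the stability conditions and a healthy low energy regime; see also \cite{Akr}. For more metrics, there are studies of trimetric backgrounds \cite{Lub} and of the effective mass terms around FRW \cite{New}. The tensor equations of a theory with non-pairwise interactions were obtained recently in \cite{Fli}. We know of no published analysis of scalar stability for a long chain. Nor does it follow from the two-metric case: we shall meet an instability of long chains that is absent for $N=2$.

Our results concern the potentials of \cite{WSA} with identical links. Each has a strength $\lambda$, naturally of order $M^4$, and two shape parameters $b_1,b_3$, defined in Section \ref{s:pot}. We take $\lambda>0$, $q>1$ and $N\geq2$, and couple a barotropic fluid with $-\rho<p\leq\rho$ to the suppressed end of the chain. Let $H$ be the Hubble rate there, and put
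\begin{equation}
B=|b_1|+|b_3|\,,\qquad \rho_*=\tfrac32\lambda\,(1-q^{-4})\,.
\end{equation}
By \emph{stable} we mean that the gravitational tensor, vector and scalar modes have no ghost or gradient instability at short wavelengths. For the branch of solutions that ends on the clockwork vacuum as $\rho\to0$, we prove the following.
\begin{enumerate}
\item The relation $3\Me^2H^2=\rho$ is exact if and only if $b_1=b_3=0$. We call this model the \emph{even clockwork}. Otherwise the first correction is of order $\rho^3$ if $b_1\neq b_3$, and of order $\rho^4$ if $b_1=b_3$.
\item For every $N$, the branch exists and is stable for $0<\rho\leq\rho_*/[20(1+B)]$. In this range
\begin{equation}\label{main}
\left|\frac{3\Me^2H^2}{\rho}-1\right|\leq\frac B3\,(1-q^{-4})\,\frac{\rho^2}{\rho_*^2}\,.
\end{equation}
\item The even clockwork is stable for $0<\rho\leq\rho_*/2$ for every $N$. If $q^{2N}>1+2q^6(1+q^2)$, it is stable for $0<\rho\leq\rho_*/(1+q^{-2})$. For all sufficiently large $N$ it is unstable at $\rho=\rho_*$.
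\item If the branch reaches $\rho\geq3\lambda(1+B)$ without losing stability, then $3M^2H^2\geq\rho/2$ there. This exceeds the GR value of $H^2$ by at least the exponentially large factor $\Me^2/2M^2$.
\end{enumerate}
The even clockwork is the many-site analogue of the model of \cite{vS}, and our perturbation theory extends that of \cite{DF}.

Section \ref{s:pot} sets up the theory. Section \ref{s:bg} treats the background and Section \ref{s:pert} the perturbations. Section \ref{s:ex} works through three models, and Section \ref{s:con} concludes. The quadratic action is derived and reduced in two appendices. We set $\hbar=c=1$ and use signature $(-,+,+,+)$.

\section{The Clockwork Potential}\label{s:pot}

In \cite{WSA}, five couplings $\beta_m$ are repeated along the chain. We set the link weights $\alpha_n$ of that paper to one, as in its examples. It helps to number the sites $i=0,\dots,n$, with $n=N-1$, starting from the \emph{matter} end. We also divide the $i$-th metric by $q^{2i}$, so that all the metrics coincide in the clockwork vacuum. The action is then
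\begin{equation}\label{action}
S=\int d^4x\Bigg[\sum_{i=0}^n\frac{M_i^2}{2}\sqrt{-g_i}\,R_i-\sum_{j=1}^n\lambda_j\sqrt{-g_{j-1}}\sum_{m=0}^4b_m\,e_m\Big(\sqrt{g_{j-1}^{-1}g_j}\Big)\Bigg]+S_M[g_0]\,,
\end{equation}
where the $e_m$ are the elementary symmetric polynomials and
\begin{equation}\label{dict}
M_i=q^iM\,,\qquad\lambda_j=q^{4(j-1)}\lambda\,,\qquad\lambda b_m=24\,q^m\beta_{4-m}\,.
\end{equation}
Here $\beta_m$ has the sign with which it enters the Friedmann equations of \cite{WSA}. The two vacuum conditions, and our normalisation of $\lambda$, are
\begin{equation}\label{vac}
b_0+3b_1+3b_2+b_3=0\,,\qquad b_1+3b_2+3b_3+b_4=0\,,\qquad b_1+2b_2+b_3=1\,.
\end{equation}
This leaves $b_1$ and $b_3$ free. The squared graviton masses are proportional to $\lambda$ (see Section \ref{s:cond}), so the normalisation excludes only potentials that leave every graviton massless. The zero-mode Planck mass is $\Me^2=\sum_iM_i^2$.

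Link $j$ joins sites $j-1$ and $j$. For a quantity $A_i$ on the sites and a quantity $F_j$ on the links, we write
\begin{equation}
\Delta A_j=A_j-A_{j-1}\,,\qquad\bar A_j=\tfrac12(A_{j-1}+A_j)\,,\qquad(\Delta^TF)_i=F_i-F_{i+1}\,,
\end{equation}
with $F_0=F_{n+1}=0$. Products without indices are taken componentwise. Two link quantities will recur:
\begin{equation}\label{fw}
f_j=\frac1{\Me^2}\sum_{i\geq j}M_i^2\,,\qquad w_j=\frac{2\rho_*}{3\lambda_j}=(1-q^{-4})\,q^{-4(j-1)}\,.
\end{equation}
They satisfy $0<f_j<1$, $\sum_jw_j<1$ and $\sum_jw_j^2<1-q^{-4}$.

\section{Background Cosmology}\label{s:bg}

\subsection{Modified Friedmann equations}

Take $ds_i^2=a_i^2(-c_i^2dt^2+d\mathbf x^2)$ with $a_i,c_i>0$ and $c_0=1$. Define $x_i=a_i/a_0$ and $r_j=a_j/a_{j-1}$. On the branch studied in \cite{WSA}, the Bianchi constraint makes $\cH=\dot a_i/(a_ic_i)$ the same at every site, and $H=\cH/a_0$. The Friedmann equations are
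\begin{equation}\label{fried}
\frac{3M_i^2H^2}{x_i^2}=\lambda_{i+1}U(r_{i+1})+\lambda_i\tilde U(r_i)+\rho\,\delta_{i0}\,,
\end{equation}
where $\lambda_0=\lambda_{n+1}=0$ and
\begin{equation}
U=b_0+3b_1r+3b_2r^2+b_3r^3\,,\qquad\tilde U=b_4+3b_3r^{-1}+3b_2r^{-2}+b_1r^{-3}\,.
\end{equation}
Both functions vanish at $r=1$. Their derivatives are $U'=3P$ and $\tilde U'=-3P/r^4$, with
\begin{equation}\label{P}
P(r)=b_1+2b_2r+b_3r^2=r+(1-r)(b_1-b_3r)\,.
\end{equation}

Now introduce
\begin{equation}
\mu_i=M_i^2a_i^2\,,\qquad J_j=\lambda_ja_{j-1}^3a_jP(r_j)\,,\qquad L=\Delta^TJ\Delta\,,\qquad\sigma=(\rho+p)a_0^4\,.
\end{equation}
The Raychaudhuri equations follow by differentiating \eqref{fried} and using $\dot\rho=-3\cH(\rho+p)$:
\begin{equation}\label{ray}
(Lc)_i=2\mu_i\kappa_i-\sigma\delta_{i0}\,,\qquad\kappa_i=c_i\cH^2-\dot\cH\,.
\end{equation}
We also write $\nu=-d\ln H/d\ln a_0$, so that $\dot\cH=(1-\nu)\cH^2$. In all estimates we scale the coordinates to make $a_0=1$ at the instant considered.

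\subsection{A sum rule}

Eliminating $b_0,b_2,b_4$ with \eqref{vac} gives
\begin{equation}\label{UU}
\begin{split}
U&=-\tfrac32(1-r^2)+(1-r)^2\big[b_3(r+\tfrac12)-\tfrac32b_1\big]\,,\\
r^2\tilde U&=+\tfrac32(1-r^2)+(1-r)^2\big[b_1(r^{-1}+\tfrac12)-\tfrac32b_3\big]\,.
\end{split}
\end{equation}
Multiply \eqref{fried} by $x_i^2$ and sum over the sites. Link $j$ contributes $\lambda_jx_{j-1}^2(U+r^2\tilde U)$, so
\begin{equation}\label{sum}
\boxed{\;3\Me^2H^2=\rho+\sum_{j=1}^n\lambda_jx_{j-1}^2(1-r_j)^3\Big(\frac{b_1}{r_j}-b_3\Big)\,.\;}
\end{equation}
This identity is exact.

At the vacuum, the linearisation of \eqref{fried} in $(H^2,r_j)$ is invertible. There is therefore a unique analytic branch through the vacuum, and on it
\begin{equation}
1-r_j=\frac{f_j\rho}{3\lambda_j}+O(\rho^2)\,.
\end{equation}
Substituting into \eqref{sum},
\begin{equation}\label{series}
3\Me^2H^2-\rho=\begin{cases}
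\dfrac{b_1-b_3}{27}\,\rho^3\displaystyle\sum_j\frac{f_j^3}{\lambda_j^2}+O(\rho^4)\,,&b_1\neq b_3\,,\\[3ex]
\dfrac{b_1}{81}\,\rho^4\displaystyle\sum_j\frac{f_j^4}{\lambda_j^3}+O(\rho^5)\,,&b_1=b_3\,.
\end{cases}
\end{equation}
Both sums are positive, so the correction can vanish identically only if $b_1=b_3=0$. In that case it does vanish, by \eqref{sum}. This proves result 1. The argument works for any positive $M_i$ and $\lambda_j$, and so also covers unequal positive weights $\alpha_n$.\footnote{It does require the same $b_m$ on each link. For a counterexample without this, take $N=3$, $M_1=M_2$ and $\lambda_1=2\lambda_2$, with $(b_1,b_3)=(-\frac23,0)$ on link 1 and $(0,-\frac43)$ on link 2. The branch then has $x_2=2x_1-1$, and the two terms of the sum in \eqref{sum} cancel.}

\subsection{Matter solutions for any number of sites}\label{s:unif}

The expansion \eqref{series} does not tell us whether its range of validity shrinks as $N$ grows. To show that it does not, we parametrise the branch by $h=H^2$ and follow it over the interval
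\begin{equation}\label{range}
0\leq\chi\equiv\frac{3\Me^2h}{\rho_*}\leq\frac1{18(1+B)}\,.
\end{equation}
The equations \eqref{fried} with $i\geq1$ fix the $x_i$, and the one with $i=0$ then gives $\rho$. Put $\ell_i=-d\ln x_i/dh$, so that $\ell_0=0$. Differentiate \eqref{fried} and multiply by $x_i^4/3$. Summing over $i\geq j$, and then over all $i$, gives
\begin{equation}\label{ell}
J_j\Delta\ell_j=\sum_{i\geq j}\mu_i(1+2h\ell_i)\,,\qquad\frac{d\rho}{dh}=3\sum_i\mu_i(1+2h\ell_i)\,.
\end{equation}

Suppose that, up to some point of the interval, $0.9\leq x_i^2\leq1$ and $P(r_j)\geq0.9$ for all $i$ and $j$. Then $J_j\geq0.729\lambda_j$. The first equation of \eqref{ell} takes the form $\ell=\ell^{(0)}+T\ell$, where $\ell^{(0)}$ and the matrix $T$ have non-negative entries. Since $2h\Me^2/\lambda_j=\chi w_j$, the row sums of $T$ are at most $\chi/0.729<1$. So the Jacobian of the equations for the $x_i$ is invertible, $\ell_i\geq0$, and $\Delta\ell_j>0$. Summing over the links gives $1+2h\ell_n\leq(1-\chi/0.729)^{-1}$, and hence
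\begin{equation}\label{dl}
2h\,\Delta\ell_j\leq\frac{\chi w_j}{0.729-\chi}\leq\tfrac32\chi w_j\,.
\end{equation}
Integrating from $h=0$ and using \eqref{P}, we find
\begin{equation}\label{box}
0\leq1-r_j\leq-\ln r_j\leq\tfrac34\chi w_j\,,\qquad\tfrac{11}{12}\leq x_i^2\leq1\,,\qquad r_j,\;P(r_j)\geq\tfrac{23}{24}\,.
\end{equation}
The lower bounds are strictly stronger than those assumed, and the $x_i$ decrease with $h$. The implicit function theorem therefore continues the branch through all of \eqref{range}, with \eqref{box} valid throughout.

Inserting \eqref{box} into the sum rule, and using \eqref{fw},
\begin{equation}
|\chi\rho_*-\rho|\leq\tfrac{24}{23}\cdot\tfrac{27}{64}\cdot\tfrac23\,B\rho_*\chi^3\sum_jw_j^2\leq0.3\,B(1-q^{-4})\rho_*\chi^3\,.
\end{equation}
In particular, $\rho/(\chi\rho_*)$ lies within $10^{-3}$ of one. By \eqref{ell}, $\rho$ increases with $h$, so the branch covers every $\rho\leq\rho_*/[20(1+B)]$. The bound \eqref{main} follows.

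We shall also need the lapses. From \eqref{ell} and \eqref{box}, $d\rho/dh\geq\frac{11}4\Me^2$. Together with $p\leq\rho$, this gives $\nu=3(\rho+p)/(2h\,d\rho/dh)<10/3$. Since $c_i=d\ln a_i/d\ln a_0=1+2\nu h\ell_i$, Eq.\ \eqref{dl} yields
\begin{equation}\label{dc}
0\leq\Delta c_j\leq5\chi w_j\,,\qquad1\leq c_i\leq1.28\,.
\end{equation}

\subsection{High densities}\label{s:high}

Stability will require $J_j>0$. A solution joined continuously to the vacuum through configurations with this property has every $r_j$ in the interval around $1$ on which $P>0$. On that interval $U$ has the sign of $r-1$, and $\tilde U$ has the opposite sign.

For $H\neq0$, Eq.\ \eqref{fried} at $i=n$ gives $\tilde U(r_n)>0$, so $r_n<1$ and $U(r_n)<0$. The equation at $i=n-1$ then gives $\tilde U(r_{n-1})>0$, and so on down the chain, until we reach $r_1<1$. The equation at $i=0$ and Eq.\ \eqref{P} now imply
\begin{equation}\label{ceil}
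0<\rho-3M^2H^2=3\lambda\int_{r_1}^1P\,dr\leq\tfrac32\lambda(1+B)\,.
\end{equation}
This proves result 4. The first inequality also shows that every de Sitter vacuum is separated from the clockwork vacuum by configurations where some $J_j$ vanishes.

\section{Linear Perturbations}\label{s:pert}

\subsection{Stability conditions}\label{s:cond}

The perturbations involve one more link quantity, a weighted mean of the two light speeds:
\begin{equation}\label{gam}
\gamma_j=(1-\omega_j)c_{j-1}+\omega_jc_j\,,\qquad\omega_j=\frac{r_jP'(r_j)}{2P(r_j)}=\frac12+\frac{b_3r_j^2-b_1}{2P(r_j)}\,.
\end{equation}
It satisfies $\dot J=2\cH J(\bar c+\gamma)$. By Appendix \ref{a:quad}, the tensor and vector Lagrangians at comoving wavenumber $k$ are
\begin{align}
\mathcal L_T&=\sum_i\frac{\mu_i}2\tr\Big(\frac{\dot{\mathsf h}_i^2}{c_i}-c_ik^2\mathsf h_i^2\Big)-\sum_j\frac{J_j\gamma_j}2\tr(\Delta\mathsf h_j)^2\,,\label{LT}\\
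\mathcal L_V&=\sum_i\frac{\mu_ik^2}{4c_i}|\dot E_i-S_i|^2+\sum_j\frac{J_j}4\Big(\frac{|\Delta S_j|^2}{\bar c_j}-\gamma_jk^2|\Delta E_j|^2\Big)\,.\label{LV}
\end{align}
In the vacuum, the mass matrix in \eqref{LT} is $\mu^{-1}L$, and its nonzero eigenvalues have the sign of $\lambda$. In \eqref{LV} the shifts $S_i$ are auxiliary, and $\Delta S\to\Delta\dot E$ at large $k$. The vector on link $j$ then has kinetic coefficient $J_j/4\bar c_j$ and squared speed $\bar c_j\gamma_j$.

The scalar sector contains the sound wave of the fluid and one helicity-0 mode $X_j$ on each link. Appendix \ref{a:red} shows that the two decouple at leading order in $k$. The fluid keeps its own sound speed, and
\begin{equation}\label{LS}
\mathcal L_S=\tfrac34\dot X^TK\dot X-\tfrac14k^2X^TGX\,.
\end{equation}
In terms of $F_j=J_jX_j$ and $y_i=(F_i-F_{i+1})/\mu_i$, the two quadratic forms are
\begin{align}
X^TKX&=\sum_i\frac{\mu_iy_i^2}{c_i}-2\dot\cH\sum_j\frac{J_jX_j^2}{c_{j-1}c_j}\,,\label{K}\\
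X^TGX&=3\sum_ic_i\mu_iy_i^2-4\sum_j\Delta c_j\,F_j\big[\omega_jy_{j-1}+(1-\omega_j)y_j\big]-\sum_j(4\gamma_j\cH^2+2\dot\cH)J_jX_j^2\,.\label{G}
\end{align}
The kinetic and gradient terms of all the gravitational modes are thus positive precisely when
\begin{equation}\label{crit}
J_j>0\,,\qquad\gamma_j>0\,,\qquad K>0\,,\qquad G>0\,.
\end{equation}

There are three checks. On a proportional de Sitter background, $G=3K$, so every speed equals one. For $N=2$, Eq.\ \eqref{ray} gives $K=J[J(\mu_0^{-1}+\mu_1^{-1})-2\cH^2]$, which reproduces the Higuchi condition of \cite{FT,DF}. Finally, take $N=2$ with $b_1>0$, constant $p/\rho$ and $r_1\to0$. Then $J/\mu_1\to3\cH^2$, $\gamma\to1$ and $c_1\to4+3p/\rho$. The squared speed $G/3K$ tends to $-(1+2p/\rho)$, which is the known early-time instability of bigravity \cite{CCP,Kon}.

\subsection{Stability for any number of sites}

The second term of \eqref{G} is the dangerous one, because $F_j$ collects contributions from many sites. We control it in the norm $\|y\|^2=\sum_i\mu_iy_i^2$, which vanishes only for $X=0$. We have
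\[
F_j=-\sum_{i<j}\mu_iy_i=\sum_{i\geq j}\mu_iy_i\,.
\]
Applying the Cauchy--Schwarz inequality to each sum gives $F_j^2\big[(\sum_{i<j}\mu_i)^{-1}+(\sum_{i\geq j}\mu_i)^{-1}\big]\leq\|y\|^2$. Whenever all $x_i\leq1$, it follows that
\begin{equation}\label{hardy}
F_j^2\leq\Me^2f_j(1-f_j)\|y\|^2\leq\frac{M_{j-1}^2}{1-q^{-2}}\|y\|^2\,.
\end{equation}
For $J_j>0$ we therefore have
\begin{equation}\label{zeta}
\cH^2\sum_jJ_jX_j^2\leq\zeta\|y\|^2\,,\qquad\zeta\equiv H^2\Me^2\sum_j\frac{f_j(1-f_j)}{J_j}\,.
\end{equation}

Now work in the range \eqref{range}. There $J_j\geq0.729\lambda_j$, so $\zeta\leq\chi/(8\times0.729)<0.01$. Eqs.\ \eqref{box} and \eqref{gam} give $|\omega_j-\frac12|\leq\frac{12}{23}B$. With \eqref{dc}, this implies
\[
0.85<\gamma_j<1.43\,,\qquad|\omega_j|,\;|1-\omega_j|\leq\tfrac{12}{23}(1+B)\,.
\]
By \eqref{dc} and \eqref{hardy}, the magnitude of the second term of \eqref{G} is at most
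\begin{equation}
4\cdot\frac{12}{23}\cdot\frac5{18}\,\frac{\|y\|}{\sqrt{1-q^{-2}}}\sum_jw_jM_{j-1}\big(|y_{j-1}|+|y_j|\big)\leq8\cdot\frac{12}{23}\cdot\frac5{18}\sqrt{\frac{24}{11}}\,\|y\|^2\leq1.8\,\|y\|^2\,.
\end{equation}
Here we used Cauchy--Schwarz again, with $\sum_jw_j^2<2(1-q^{-2})$ and $M_{j-1}^2\leq\frac{12}{11}\min(\mu_{j-1},\mu_j)$. Since $\dot\cH\leq\cH^2$, the last term of \eqref{G} is at least $-0.08\|y\|^2$. Altogether,
\begin{equation}
X^TGX\geq\|y\|^2\,,\qquad X^TKX\geq\Big(\frac1{1.28}-0.02\Big)\|y\|^2\,.
\end{equation}
All of the conditions \eqref{crit} hold, which completes the proof of result 2.

\section{Example Models}\label{s:ex}

\subsection{The even clockwork}

\subsubsection{Exact solution}

Setting $b_1=b_3=0$ gives $b_m=(-\frac32,0,\frac12,0,-\frac32)$. In the notation of \cite{WSA}, this is
\begin{equation}
24\beta_m=\frac\lambda{2q^2}\,\big(-3q^{-2},\,0,\,1,\,0,\,-3q^2\big)\,,
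\end{equation}
so no coupling grows with $N$. By \eqref{UU}, the equations \eqref{fried} become linear in $H^2$ and $u_i=x_i^2$. Their only solution is
\begin{equation}\label{exact}
3\Me^2H^2=\rho\,,\qquad u_i=1-\chi\sum_{j\leq i}f_jw_j\,,\qquad c_i=1-\nu+\frac\nu{u_i}\,,
\end{equation}
where now $\chi=\rho/\rho_*$ and $\nu=\frac32(1+p/\rho)\in(0,3]$. Vacuum energy can be included in $\rho$, so the $\Lambda$CDM expansion is reproduced exactly. The solution exists until $u_n$ vanishes, at $\rho=\rho_*/\sum_jf_jw_j$. This density is larger than $\rho_*$ and tends to $\rho_*$ as $N\to\infty$.

\subsubsection{Range of stability}

Here $J_j=\lambda_ju_{j-1}u_j>0$, $\omega_j=\frac12$ and $\gamma_j=\bar c_j\geq1$, so only $K$ and $G$ need attention. Let $G_0$ denote the first two terms of \eqref{G}. Collecting them site by site, and then summing by parts,
\begin{align}
G_0&=\sum_iy_i\big[(c_i+2c_{i-1})F_i-(c_i+2c_{i+1})F_{i+1}\big]\label{G0a}\\
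&=\sum_i(c_{i-1}+c_i+c_{i+1})\mu_iy_i^2+\sum_j(\Omega_{j-1}-\Omega_j)F_j^2\,,\qquad\Omega_i=\frac{\Delta c_i+\Delta c_{i+1}}{\mu_i}\,.\label{G0b}
\end{align}
Because $F_0=F_{n+1}=0$, the values $c_{-1}$ and $c_{n+1}$ are arbitrary. We choose them so that $\Delta c_0=\Delta c_1$ and $\Delta c_{n+1}=0$. The first sum in \eqref{G0b} is then at least $3\|y\|^2$.

Suppose that $\chi\leq1/(1+q^{-2})$. From \eqref{exact}, $u_{j-1}\geq q^{-4(j-1)}$, and so
\[
1-\frac{u_j}{u_{j-1}}\leq\chi(1-q^{-4})\leq1-q^{-2}\,.
\]
Thus $u_j\geq q^{-2}u_{j-1}$, which means that $\mu_i$ does not decrease along the chain. Next, $\Delta c_j=\nu\chi f_jw_j/(u_{j-1}u_j)$, and therefore
\[
\frac{\Delta c_{j+1}}{\Delta c_j}\leq q^{-4}\,\frac{u_{j-1}}{u_{j+1}}\leq1\,.
\]
It follows that $\Omega_i$ does not increase, and $G_0\geq3\|y\|^2$. With \eqref{zeta},
\begin{equation}\label{evenb}
X^TGX\geq\big[3-(4c_n+2-2\nu)\zeta\big]\|y\|^2\,,\qquad X^TKX\geq\Big[\frac1{c_n}-2\zeta\max(1-\nu,0)\Big]\|y\|^2\,,
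\end{equation}
where
\begin{equation}
c_n\leq1+\frac{\nu\chi}{1-\chi}\,,\qquad\zeta=\frac\chi2\sum_j\frac{f_j(1-f_j)w_j}{u_{j-1}u_j}\,.
\end{equation}
For $\nu\geq1$, the positivity of $K$ is immediate.

\emph{Any $N$, with $\chi\leq\frac12$.} Put $\hat u_i=1-\chi\sum_{j\leq i}w_j\leq u_i$. Using $f_j(1-f_j)\leq\frac14$, the sum telescopes:
\[
\zeta\leq\frac18\sum_j\frac{\hat u_{j-1}-\hat u_j}{\hat u_{j-1}\hat u_j}=\frac18\Big(\frac1{\hat u_n}-1\Big)\leq\frac18\,.
\]
Also $4c_n+2-2\nu\leq6+2\nu\leq12$, and $c_n\leq2$ if $\nu<1$. Both bounds in \eqref{evenb} are positive.

\emph{Long chains, with $\chi\leq1/(1+q^{-2})$.} Now $4c_n+2-2\nu\leq12q^2$, and $c_n\leq1+q^2$ if $\nu<1$. Both bounds are therefore positive if $\zeta<1/(4q^2)$. We have $u_j\geq1-\chi$, $1-f_j=(q^{2j}-1)/(q^{2N}-1)$ and $\sum_j(q^{2j}-1)w_j\leq q^2$. Hence
\[
\zeta\leq\frac{q^4(1+q^2)}{2(q^{2N}-1)}\,,
\]
which is small enough when $q^{2N}>1+2q^6(1+q^2)$. For the TeV scale parameters $q=4$, $N=26$ of \cite{NPS}, this gives stability up to $16\rho_*/17$.

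\emph{Instability at $\chi=1$.} Send $N\to\infty$ with $q,M,\lambda,\nu$ fixed. Then $H\to0$, and at each fixed site
\[
u_i\to q^{-4i}\,,\qquad\mu_i\to M^2q^{-2i}\,,\qquad c_i\to\nu q^{4i}+1-\nu\,.
\]
Choose $F_j=q^{-3j}$ for $1\leq j\leq j_0$, and $F_j=0$ otherwise. The last term of \eqref{G} vanishes in the limit. Each site with $0<i<j_0$ contributes
\[
\frac\nu{M^2}(1-q^{-3})(1+2q^{-4}-q^{-3}-2q)+O(q^{-4i})
\]
to \eqref{G0a}, and the constant here is negative for every $q>1$. The contributions of sites $0$ and $j_0$ stay bounded as $j_0$ grows. We can thus fix $j_0$ so that the limit of $X^TGX$ is negative, and $G$ then has a negative direction for all large $N$. This completes the proof of result 3.

For dust or radiation $K>0$, so this is a gradient instability. It is a collective effect of the chain. For $N=2$, Eqs.\ \eqref{ray}, \eqref{K} and \eqref{G} give $G=(1+2c_1)K$, and the squared speed is always positive.

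\subsection{Quartic clockwork gravity}

The model integrated in \cite{WSA} has $24\beta_m=(6q^{-1},-3,q,0,0)$. By \eqref{dict}, this means
\[
b_m=(0,0,-1,3,-6)\,,\qquad\lambda=-q^3\,.
\]
The expansion \eqref{series} holds for either sign of $\lambda$. Its leading relative correction tends to $-\rho^2/[9\lambda^2(1-q^{-8})]$ for large $N$. For dust this decays as $a_0^{-6}$, which accounts for the close agreement with GR seen there.

However, $\lambda$ is negative. With the sign used in the Friedmann equations of \cite{WSA}, the massive gravitons of the clockwork vacuum are tachyonic by \eqref{LT}, and their vector modes are ghosts by \eqref{LV}. As that paper notes, the vacuum conditions allow the overall sign to be reversed. Doing so cures the problem, and result 2 then applies with $B=3$.

The reversal also removes the de Sitter vacua. For this potential,
\[
U=3r^2(r-1)\,,\qquad\tilde U=3(1-r)(2r-1)/r^2\,,
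\]
so $\tilde U>0$ implies $U<0$ for every real $r\neq0$. For $\lambda>0$, the induction of Section \ref{s:high} then gives $\rho>3M^2H^2$ for every solution of \eqref{fried} with $H^2>0$. There are no proportional de Sitter vacua, for any $N$ or $q$.

\subsection{Randall--Sundrum}

The deconstructed Randall--Sundrum model of \cite{WSA} has spacing $\delta y$, bulk curvature scale $k_5$, and $q=e^{k_5\delta y}$. Its mixing terms are $24(\beta_1,\beta_2,\beta_3)=(3,-1,0)M_{(5)}^3/\delta y$. Tune the bulk cosmological constant and the two tensions so that the vacuum is exact. The model is then of the form \eqref{action}, with
\[
\lambda=q^2(3q-2)\frac{M_{(5)}^3}{\delta y}\,,\qquad b_1=0\,,\qquad b_3=\frac{3q}{3q-2}\,.
\]
As $\delta y\to0$, we have $B\to3$ and $\rho_*\to6k_5M_{(5)}^3$, while the right hand side of \eqref{main} vanishes. So, with matter on the infrared boundary and only tension on the other, the limiting Friedmann equation is exactly linear for $\rho<\rho_*/80$.

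The $\rho^2$ term of single-brane cosmology does not appear. This is consistent with the fact that the lattice fixes the size of the extra dimension and lacks the corresponding constraint \cite{Wood}. Related cancellations are known for a stabilised radion \cite{CGRT,CV}.

\section{Conclusion}\label{s:con}

The agreement with GR observed in \cite{WSA} follows from the sum rule \eqref{sum}. It holds for every potential in the class and every length of chain, with a relative error that is at most quadratic in the density. For one potential it is exact. When $\lambda>0$, the solutions are also stable up to a density that is independent of $N$.

For $q-1$ and $B$ of order one, results 2 and 4 together show that this regime ends at $\rho\sim\lambda\sim M^4$. Lengthening the chain raises the Planck mass exponentially but does not raise this density scale. A TeV clockwork therefore admits a standard expansion history, free of ghost and gradient instabilities, up to densities of order $\mathrm{TeV}^4$.

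Our stability results are linear and concern short wavelengths. We have not treated nonlinear evolution, the growth of structure or radiative corrections, and the constant $1/20$ in result 2 is not optimised. The even clockwork is a natural place to take up these questions, since its background is known in closed form.

\appendix

\section{The quadratic action}\label{a:quad}

Give site $i$ the lapse $a_ic_i(1+\phi_i)$, the shift $S_i^a$ and the spatial metric $a_i^2\exp(2\mathsf h_i)$. Put $v_i=\tr\mathsf h_i$.

\paragraph{Einstein--Hilbert terms.} The lapse times the extrinsic curvature is $c\cH\,\mathbb I+\mathsf k$. Here $\tr\mathsf k=\dot v-\partial\cdot S-S\cdot\partial v$ exactly, and $\mathsf k_{ab}=\dot{\mathsf h}_{ab}-\partial_{(a}S_{b)}$ at first order. The ADM kinetic term is
\[
\frac{\mu e^v}{2c(1+\phi)}\big[-6c^2\cH^2-4c\cH\tr\mathsf k+\tr\mathsf k^2-(\tr\mathsf k)^2\big]\,.
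\]
Integrate $-2\mu\cH e^v\tr\mathsf k$ by parts. To second order, the result is
\begin{equation}\label{EH}
\frac\mu{2c}\big[\tr\Theta^2-(\tr\Theta)^2\big]+ca^4e^v(\rho_{\rm tot}\phi-p_{\rm tot})\,,\qquad\Theta=\mathsf k-c\cH\phi\,\mathbb I\,,
\end{equation}
where $a^4\rho_{\rm tot}=3\mu\cH^2$ and $ca^4(\rho_{\rm tot}+p_{\rm tot})=2\mu\kappa$. To this we add the usual spatial curvature term. Using \eqref{fried} and \eqref{ray}, we share the last term of \eqref{EH} among the adjacent links and the fluid. The share of link $j$ in $ca^4(\rho_{\rm tot}+p_{\rm tot})$ is $-J_j\Delta c_j$ at site $j-1$, and $+J_j\Delta c_j$ at site $j$.

\paragraph{Links.} When the two shifts are equal, the square root in \eqref{action} is block diagonal. Write its spatial eigenvalues as $r_je^{\eta_a}$. Then $\sum_a\eta_a=\Delta v_j$, and at first order the $\eta_a$ are the eigenvalues of $\Delta\mathsf h_j$. The potential is linear in the two lapses. It assigns to sites $j-1$ and $j$ the respective energy densities
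\[
\varrho_-=\lambda_j\sum_{m=0}^3b_me_m(r_je^\eta)\,,\qquad\varrho_+=\lambda_j\sum_{m=0}^3b_{4-m}e_m(r_j^{-1}e^{-\eta})\,.
\]
To second order, their departures from the background values are
\[
a_{j-1}^4\delta\varrho_-=J\big[e^{\Delta v}-1-(1-\omega)e_2(\eta)\big]\,,\qquad a_j^4\delta\varrho_+=J\big[e^{-\Delta v}-1-\omega\,e_2(\eta)\big]\,.
\]
Together with its shares of \eqref{EH}, the link contributes
\[
e^{v_{j-1}}\big[J\Delta c-c_{j-1}(1+\phi_{j-1})a_{j-1}^4\delta\varrho_-\big]-e^{v_j}\big[J\Delta c+c_j(1+\phi_j)a_j^4\delta\varrho_+\big]\,.
\]
The terms containing neither $\phi$ nor $e_2$ cancel.

A relative shift first enters at second order, through the $2\times2$ block $\mathsf B$ of $g_{j-1}^{-1}g_j$ spanned by time and the direction of $\Delta S$. It leaves $\det\mathsf B$ unchanged. From $(\tr\sqrt{\mathsf B})^2=\tr\mathsf B+2\sqrt{\det\mathsf B}$, it changes $\tr\sqrt{\mathsf B}$ by $-r_j|\Delta S|^2/(4c_{j-1}\bar c_j)$. The coefficient of this trace in $\sum_mb_me_m$ is $P(r_j)$. The complete link Lagrangian is therefore
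\begin{equation}\label{link}
\mathcal L_j=J\Big[\Delta(c\phi)\,\Delta v+\gamma\,e_2(\Delta\mathsf h)+\frac{|\Delta S|^2}{4\bar c}\Big]\,.
\end{equation}
Taking $\mathsf h$ transverse and traceless gives \eqref{LT}. Taking $\mathsf h_{ab}=\partial_{(a}E_{b)}$, with $E$ and $S$ transverse, gives \eqref{LV}. For $N=2$, both agree with \cite{DF}.

\paragraph{Fluid.} As in \cite{DF}, we describe an irrotational fluid by a scalar $\varphi$ with Lagrangian $p(Z)$, where $Z^2=-(\partial\varphi)^2$. Then $\rho+p=Zp'$ and $c_s^2=p'/(Zp'')$, and $\sigma/\dot\varphi$ is constant on the background. Use the gauge in which the scalar part of $\mathsf h_0$ vanishes, and put $m=\sigma\,\delta\varphi/\dot\varphi$. With its share of \eqref{EH}, the fluid contributes
\begin{equation}\label{fluid}
\mathcal L_M=D\Big(\frac{\dot m}\sigma-\phi_0\Big)-\frac{c_s^2D^2+k^2m^2}{2\sigma}+m\,\partial\cdot S_0\,.
\end{equation}
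The auxiliary field $D=a_0^4\delta\rho$ puts the term $\sigma(\dot m/\sigma-\phi_0)^2/2c_s^2$ in first order form. In this form dust is included too.

\section{Reduction of the scalar sector}\label{a:red}

For a mode along $x^1$, write $\mathsf h_i=\mathrm{diag}(\psi_i+\epsilon_i,\psi_i,\psi_i)$, with $\psi_0=\epsilon_0=0$. This fixes the gauge completely for $k\neq0$ and $\cH\neq0$. Put $s=\partial\cdot S$ and $\theta=\dot\psi-c\cH\phi$. Eqs.\ \eqref{EH}--\eqref{fluid} give
\begin{equation}\label{scal}
\begin{split}
\mathcal L={}&\sum_i\mu\Big[-\frac{3\theta^2+2\theta(\dot\epsilon-s)}c+ck^2(\psi^2+2\phi\psi)\Big]+\mathcal L_M\\
&+\sum_jJ\Big[\Delta(c\phi)\,\Delta(3\psi+\epsilon)+\gamma\,\Delta\psi\,\Delta(3\psi+2\epsilon)+\frac{(\Delta s)^2}{4\bar ck^2}\Big]\,.
\end{split}
\end{equation}
Below, $\mathbf 1_0$ and $\mathbf 1_1$ are the unit vectors on site $0$ and link $1$, and a dot between vectors denotes the sum over components.

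\paragraph{Lapses and shifts.} Replace $\phi$ by $\xi=-2\mu\theta/c$, so that $c\phi=\dot\psi/\cH+c\xi/(2\mu\cH)$. The coefficient of $\dot\epsilon-s$ is $\xi-m\mathbf 1_0$. The site-independent part of $s$ forces the components of this vector to sum to zero. We may therefore define a link variable $\pi$ by
\[
\xi=\Pi+L\tau\,,\qquad\Pi=\Delta^T\pi+m\mathbf 1_0\,,\qquad\tau=\psi/\cH\,.
\]
Eliminating $\Delta s$ gives $-k^2\sum_j\bar c(\pi+J\Delta\tau)^2/J$. Up to a total derivative, the terms containing $\dot\psi$, together with $L\tau\cdot\dot\epsilon$, equal
\[
-k^2\sum_i\psi^2\frac d{dt}\Big(\frac\mu\cH\Big)-\frac12\sum_j\Delta\psi\,\Delta(3\psi+2\epsilon)\frac d{dt}\Big(\frac J\cH\Big)\,.
\]
So $\tau$ is auxiliary as well.

\paragraph{Eliminating $\tau$.} For a site vector $A$ with $A_0=0$, define $z(A)_j=c_{j-1}A_j-c_jA_{j-1}$. This map is invertible. Use $\dot\mu=2c\cH\mu$, $\dot J=2\cH J(\bar c+\gamma)$ and \eqref{ray}. The gravitational terms with an explicit factor $k^2$ become
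\[
k^2\sum_j\Big[-\frac{\bar c}J(\pi+J\Delta\tau)^2+(\pi+J\Delta\tau)\Delta(c\tau)-\frac J2\Delta c\,\Delta(\tau^2)\Big]=-k^2\sum_j\Big[\frac{\bar c\pi^2}J+\pi z(\tau)\Big]\,.
\]
The other terms containing $\tau$ are
\[
\frac34Q(\tau,\tau)+\frac{Q(\tau,\epsilon)}{2\cH}+\frac{J_1z(\tau)_1D}{2\mu_0\cH}\,,
\]
where
\[
Q(A,C)=\sum_i\frac c\mu(LA)(LC)-\sum_jJ(4\bar c\cH^2-2\dot\cH)\Delta A\,\Delta C\,.
\]
Define two symmetric matrices on the links,
\[
W=J\Delta\mu^{-1}\Delta^TJ-2\cH^2J\,,\qquad K=J\Delta(c\mu)^{-1}\Delta^TJ-\mathrm{diag}\Big(\frac{2\dot\cH J_j}{c_{j-1}c_j}\Big)\,.
\]
The second is the matrix in \eqref{K}. For $A_0=0$, Eq.\ \eqref{ray} gives
\[
\Delta^TJz(A)=c\,LA-A\,Lc=c\,LA-2\mu\kappa A\,.
\]
We also have $z(A)_j=c_{j-1}c_j\Delta(A/c)_j$ and $z(A)+\Delta(cA)=2\bar c\,\Delta A$. These three identities yield
\[
Kz(A)=W\Delta A\,,\qquad Q(A,C)=z(A)\cdot W\Delta C\,.
\]
The whole dependence on $z=z(\tau)$ is thus $\frac34z\cdot Kz+z\cdot Y$, with
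\begin{equation}\label{Y}
Y=\frac{W\Delta\epsilon}{2\cH}-k^2\pi+\frac{J_1D}{2\mu_0\cH}\mathbf 1_1\,.
\end{equation}
Where $K$ is invertible, eliminating $z$ leaves
\begin{equation}\label{red}
\begin{split}
\mathcal L={}&\pi\cdot\Delta\dot\epsilon+\frac{D\dot m}\sigma-\frac13Y\cdot K^{-1}Y-k^2\sum_j\frac{\bar c\pi^2}J-\frac{c_s^2D^2+k^2m^2}{2\sigma}\\
&+\sum_i\frac{c\,\Pi}\mu\Big(\frac{L\epsilon-D\mathbf 1_0}{2\cH}-\frac34\Pi\Big)\,.
\end{split}
\end{equation}
This is exact in $k$. It has one canonical pair for each link and one for the fluid.

\paragraph{Short wavelengths.} Put $\Delta\epsilon=-k^2X$ and $y=\mu^{-1}\Delta^TJX$, so that $L\epsilon=-k^2\mu y$. Replace $\pi$ by $Y$ using \eqref{Y}, and replace $m$ by $\tilde m=m+\sigma y_0/(2\cH)$. The two resulting terms in $D\dot X_1$ cancel. After integrating $k^2\dot X\cdot WX/(2\cH)$ by parts, Eq.\ \eqref{red} becomes
\begin{equation}\label{ham}
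\mathcal L=Y\cdot\dot X+\frac{D\dot{\tilde m}}\sigma-\mathcal E\,,\qquad\mathcal E=\frac13Y\cdot K^{-1}Y+\frac{k^2}4X\cdot GX+\frac{c_s^2D^2+k^2\tilde m^2}{2\sigma}+\mathcal R\,.
\end{equation}
Here $\mathcal R$ is a quadratic form in $(Y,D,kX,k\tilde m)$ with coefficients of order $1/k$, and
\begin{equation}\label{Graw}
X\cdot GX=X\cdot\frac d{dt}\Big(\frac W\cH\Big)X+\frac1{\cH^2}\Big[\sum_j\frac{\bar c}J(WX)^2-WX\cdot\Delta(cy)-\frac\sigma2y_0^2\Big]\,.
\end{equation}
Dropping $\mathcal R$ and eliminating $Y$ gives \eqref{LS}. If $K$, $G$ and $c_s^2$ are positive, then the full Hamiltonian $\mathcal E$ is positive for large $k$. Along a solution, it changes only through the time dependence of its coefficients. On any compact time interval, its growth rate is then bounded independently of $k$.

It remains to simplify \eqref{Graw}. We use
\[
WX=J(\Delta y-2\cH^2X)\,,\qquad\Delta(cy)=\bar c\,\Delta y+\bar y\,\Delta c\,,\qquad\sum_jJX\Delta(cy)=\sum_ic\mu y^2\,,
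\]
together with $\sum_jJ\bar y\,\Delta y\,\Delta c=\sum_i\mu\kappa y^2-\frac12\sigma y_0^2$, which follows from \eqref{ray}. The two terms of \eqref{Graw} are then, respectively,
\begin{gather*}
4\sum_jJ(\bar c+\gamma)X(\Delta y-\cH^2X)-2\dot\cH\sum_jJX^2-\sum_i\Big(2c+\frac{\dot\cH}{\cH^2}\Big)\mu y^2\,,\\
-4\sum_jJ\bar cX(\Delta y-\cH^2X)+\sum_i\Big(c+\frac{\dot\cH}{\cH^2}\Big)\mu y^2\,.
\end{gather*}
Their sum is
\[
X\cdot GX=4\sum_j\gamma F\Delta y-\sum_ic\mu y^2-\sum_j(4\gamma\cH^2+2\dot\cH)JX^2\,.
\]
Substituting $\gamma_j\Delta y_j=\Delta(cy)_j-\Delta c_j[\omega_jy_{j-1}+(1-\omega_j)y_j]$ gives \eqref{G}.

\end{document}
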